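\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\val}{\operatorname{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}

\title{Set Membership with Three Non-Adaptive Bit Probes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Static set membership is a basic problem in the theory of data structures. Let $s_N(m,n,t)$ be the least number of bits in which every set of at most $n$ elements of $[m]$ can be stored so that each membership query is answered by $t$ non-adaptive bit probes. Two such probes save no space when $n\ge2$, while four give space $o(m)$ whenever $n=o(m)$. For three probes and $n\ge\log m$, the known bounds were $\Omega(\sqrt{mn})$ and $O(m)$. We prove that $s_N(m,n,3)=O(m^{3/4}n^{1/4})$ and that the exponent $3/4$ is optimal: if $n$ and $m/n$ tend to infinity, then $s_N(m,n,3)=n(m/n)^{3/4+o(1)}$. This answers a question of Garg and Radhakrishnan. It also shows that adaptivity saves a polynomial factor at three probes.
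\end{abstract}

\section{Introduction}
Write $[m]=\{1,\dots,m\}$. A \emph{non-adaptive $(m,n,s,t)$-scheme} encodes every set $S\subseteq[m]$ with $|S|\le n$ as a string of $s$ bits. Each $u\in[m]$ has $t$ fixed positions in the string and a fixed \emph{query function} $f_u:\{0,1\}^t\to\{0,1\}$. Applied to the bits in those positions, $f_u$ must return $1$ exactly when $u\in S$. Let $s_N(m,n,t)$ be the least $s$ for which such a scheme exists. Define $s_A(m,n,t)$ in the same way for \emph{adaptive} schemes, in which a position may depend on the bits already read. Logarithms are to base $2$.

The trade-off between space and bit probes goes back to Minsky and Papert~\cite{MP}. Buhrman, Miltersen, Radhakrishnan and Venkatesh~\cite{BMRV} studied it in the worst case and showed that $s_N(m,n,2)=m$ for $n\ge2$. Alon and Feige~\cite{AF} proved that three adaptive probes, or four non-adaptive probes, give space $o(m)$ whenever $n=o(m)$. Garg and Radhakrishnan~\cite{GR15,GR17} obtained $s_A(m,n,3)=O(\sqrt{mn\log(2m/n)})$, as well as improved non-adaptive schemes for odd $t\ge5$. See~\cite{BKST} for recent work on logarithmic factors in non-adaptive schemes.

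The case of three non-adaptive probes remained open. They can simulate two adaptive probes, which gives $s_N(m,n,3)=O(m^{1-1/(4n+1)})$~\cite{GR15}; see also~\cite{DPR}. This route saves nothing for $n\ge\log m$, where $s_A(m,n,2)=\Omega(m)$~\cite{GR15}. In the other direction, Alon and Feige proved $s_N(m,n,3)=\Omega(\sqrt{mn/\log m})$ for $n\ge16\log m$. Garg and Radhakrishnan~\cite{GR17} improved this to $\Omega(\sqrt{mn})$ for all large $n$. They also proved a bound $\Omega(m^{1-1/(cn)})$ for every query function outside two classes, represented by $(x\wedge y)\oplus z$ and by the indicator of $x+y+z=1$. They left the following problem.

\begin{problem}[\cite{GR17}]\label{prob}
How much space can three non-adaptive probes save? In particular, is $s_N(m,n,3)=o(m)$ possible for sets of size $n=\omega(\log m)$?
\end{problem}

We answer the second question affirmatively, and the first up to a factor $(m/n)^{o(1)}$.

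\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
For all $1\le n\le m$, we have $s_N(m,n,3)\le195\,m^{3/4}n^{1/4}$.
\end{theorem}

Thus three non-adaptive probes give space $o(m)$ whenever $n=o(m)$. The scheme answers ``yes'' when exactly one of the three bits is $1$. Its probe positions are chosen at random, so it is not explicit.

\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
For every $\eps>0$ there are $c,n_0>0$ such that, for all $m\ge n\ge n_0$,
\[
s_N(m,n,3)\ge c\,n(m/n)^{3/4-\eps}.
\]
\end{theorem}

Some lower bound on $n$ is needed, since $s_N(m,1,3)=O(m^{1/3})$. The two theorems together give the following.

\begin{corollary}
If $n\to\infty$ and $m/n\to\infty$, then $s_N(m,n,3)=n(m/n)^{3/4+o(1)}$.
\end{corollary}

Comparing with the bound on $s_A(m,n,3)$ above, adaptivity saves a factor of at least $(m/n)^{1/4-o(1)}$ in this range. We do not know whether the $\eps$ in Theorem~\ref{thm:lower} can be removed when, say, $n\ge\log m$.

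Theorem~\ref{thm:lower} follows from an extremal statement. A \emph{triple system} $H$ is a $3$-uniform hypergraph, possibly with repeated edges, whose vertex set $V$ has parts $V_1,V_2,V_3$, each meeting every edge once. Fix $f:\{0,1\}^3\to\{0,1\}$. For an \emph{assignment} $\phi:V\to\{0,1\}$ and an edge $e=(x,y,z)$, put $\val_\phi(e)=f(\phi(x),\phi(y),\phi(z))$. If $e$ carries a label in $\{0,1\}$, then $\phi$ \emph{satisfies} $e$ when $\val_\phi(e)$ equals that label. We call $(H,f)$ \emph{$n$-universal} if every set of at most $n$ edges, however labelled, is satisfied by some assignment.

\begin{theorem}\label{thm:universal}
For every $\eps>0$ there are $C,n_0>0$ such that the following holds whenever $s\ge n\ge n_0$. Suppose that $f$ is neither $x\oplus y\oplus z$ nor its negation, that $H$ has at most $s$ vertices, and that $(H,f)$ is $n$-universal. Then $e(H)\le Cs(s/n)^{1/3+\eps}$.
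\end{theorem}

\subsection{Proof Overview}
Both bounds come from one density threshold: five vertices for every three edges. For the upper bound, we show that a system of exactly-one constraints is satisfiable if every $k$ of its constraints involve at least $5k/3$ variables. The proof uses a potential function, in the manner of Kostochka and Yancey~\cite{KY}. As in~\cite{GR17}, we apply this to $S$ together with the few queries that overlap it heavily, and give all other bits a default value.

Kuang and Wang~\cite{KW} recently determined, up to polylogarithmic factors, how small a subhypergraph of given average degree is forced by global density. Their theorem shows that our sparsity condition must fail once $e(H)$ exceeds $s(s/n)^{1/3}$ by a polylogarithmic factor. A dense subhypergraph need not admit an unsatisfiable labelling, however, so this does not give Theorem~\ref{thm:universal}.

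We use their method instead \cite[Section~5.2]{KW}, which is related to a marking argument of Feige and Wagner~\cite{FW}. They sample a small vertex set $X$ and use it to lower the uniformity, treating sets of large and small codegree separately. They then accumulate small pieces until the vertices of $X$ have been paid for. For us, $X$ is a set of memory positions. Once the bits on $X$ are fixed, many three-variable constraints become two-variable constraints (Lemma~\ref{lem:sample}). Paying for $X$ now means ruling out the $2^{|X|}$ possible contents of these positions (Lemma~\ref{lem:exclude}).

Suppose that all degrees are about $d$, and that $M$ positions are forced to hold $1$. These force about $Md$ positions to hold $0$, which lie in about $Md^2$ edges. With $|X|$ of order $n$, the bits on $X$ determine a second position in a fraction of about $nd/s$ of these edges. The label of such an edge then controls its third position. If many of the controlled positions coincide, we obtain a contradiction. Otherwise the number of forced ones is multiplied by about $nd^3/s$, which cannot go on for long when $d\ge(s/n)^{1/3+\eps}$. The resulting derivations resemble the caterpillars used in~\cite{BCCFV,JST}.

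This argument handles the two classes left open in~\cite{GR17}. For the other query functions, we give a short variant of the cycle arguments of that paper, so that the proof is self-contained.

\section{Preliminaries}
For a set $F$ of edges, let $V(F)$ be the set of vertices that they cover. A triple system is \emph{linear} if any two edges share at most one vertex. Two Boolean functions are \emph{equivalent} if they differ by permuting inputs, negating inputs, and possibly negating the output.

Universality is preserved by passing to an equivalent function, with the parts permuted accordingly. It is also preserved by deleting edges, and by \emph{splitting} a vertex, that is, distributing its edges among several copies of it. Set
\[
\psi_1(x,y,z)=\begin{cases}1,&x+y+z=1,\\0,&\text{otherwise,}\end{cases}
\qquad\qquad
\psi_2(x,y,z)=(x\vee y)\oplus z.
\]

We use Hall's theorem and the Chernoff bound $\Pr(Z\le\mathbb EZ/2)\le e^{-\mathbb EZ/8}$ for a sum $Z$ of independent indicators. We also use Robbins' theorem~\cite{Robbins}: a connected multigraph in which every edge lies on a cycle has a strongly connected orientation. Loops and pairs of parallel edges count as cycles. For $s\ge n\ge4$, write
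\[
\mu=3s(s/n)^{1/3},\qquad g=2\lceil\log n\rceil+2.
\]

\begin{lemma}\label{lem:cycle}
Every multigraph with at most $s$ vertices and at least $\mu$ edges has a cycle of length at most $g$.
\end{lemma}
\begin{proof}
Otherwise the graph is simple, and it has a subgraph of minimum degree at least $3(s/n)^{1/3}$. Since $g/2\ge3$, a breadth-first search of depth $g/2$ in this subgraph reaches at least $(2(s/n)^{1/3})^{g/2}\ge2n\cdot s/n>s$ vertices.
\end{proof}

\section{Upper bound via local sparsity}
A \emph{constraint} is an equation $\psi_1(\cdot,\cdot,\cdot)=\lambda$ with $\lambda\in\{0,1\}$, whose three arguments are constants or distinct variables. For a family $F$ of constraints involving $v(F)$ variables, let
\[
\rho(F)=3v(F)-5|F|.
\]
A nonempty family is \emph{connected} if it cannot be split into two nonempty subfamilies with no common variable. Note that $\psi_1$ is symmetric and $\psi_1(0,y,z)=y\oplus z$.

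\begin{lemma}\label{lem:sat}
Let $\Phi$ be a finite family of constraints, no two of which have three variables in common. If $\rho(F)\ge-1$ for every connected $F\subseteq\Phi$, then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
Take a counterexample $\Phi$ with the fewest occurrences of variables. By hypothesis every constraint has at least two variables. Hence every proper subfamily is satisfiable, and $\Phi$ is connected.

\begin{claim}\label{clm:proper}
Every connected $A\subsetneq\Phi$ has $\rho(A)\ge1$.
\end{claim}
Suppose that $\rho(A)\le0$. Satisfy $A$, and substitute the resulting values into $\Phi\setminus A$ to obtain a family $\Phi'$. Let $F'\subseteq\Phi'$ be connected, and let $F$ be the corresponding subfamily of $\Phi$. If $F$ has no variable in common with $A$, then $\rho(F')=\rho(F)\ge-1$. Otherwise $F\cup A$ is connected, and $\rho(F')=\rho(F\cup A)-\rho(A)\ge-1$. So $\Phi'$ is satisfiable by minimality, and hence so is $\Phi$, a contradiction.
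\hfill$\blacksquare$
\medskip

Call a variable \emph{private} if it occurs in only one constraint, and \emph{shared} otherwise. Call a constraint \emph{pendant} if it has a private variable, and \emph{inner} otherwise.

\begin{claim}
Every pendant constraint has exactly two variables.
\end{claim}
Suppose that a constraint $e$ has variables $a,b,w$, with $w$ private. Replace $e$ by the constraint $e'$ given by $\psi_1(a,1,w)=1$. Any solution of the new family has $a=0$, so by resetting $w$ we obtain a solution of $\Phi$.

Let $F$ be a connected subfamily containing $e'$. If $F=\{e'\}$, then $\rho(F)=1$. Otherwise $F\setminus\{e'\}$ is a connected proper subfamily of $\Phi$ involving $a$. Claim~\ref{clm:proper} then gives $\rho(F)=\rho(F\setminus\{e'\})-2\ge-1$. So the new family satisfies the hypotheses and has fewer occurrences of variables, a contradiction.
\hfill$\blacksquare$
\medskip

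If all constraints are pendant, then by connectivity some variable $a$ lies in all of them, and the other variable of each is private. Setting $a=0$, we can satisfy them all.

So the family $I$ of inner constraints is nonempty. By connectivity, each pendant constraint has exactly one shared variable, and each shared variable lies in an inner constraint. If $p(a)$ is the number of pendant constraints containing $a$, then
\[
\rho(\Phi)=\sum_{a\text{ shared}}(3-2p(a))-5|I|.
\]
Divide $3-2p(a)$ equally among the inner constraints containing $a$. If there are at least two of them, each receives at most $3/2$. If there is only one, then $p(a)\ge1$ and it receives at most $1$.

Each inner constraint therefore receives at most $9/2$ in total, and $-1\le\rho(\Phi)\le-|I|/2$. If $|I|=1$, then in fact $\rho(\Phi)\le3-5=-2$, which is impossible. If $|I|=2$, then equality holds throughout, so the two inner constraints have three variables in common. This is also impossible.
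\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $s=\lceil64m^{3/4}n^{1/4}\rceil$, and take three disjoint sets of $s$ memory positions. For each $u\in[m]$, choose one position from each set, independently and uniformly. Identify $u$ with the resulting edge.

Fix $k\le4n$ edges and expose their $3k$ positions in turn. Each repeats an earlier position with conditional probability at most $k/s$. If the edges cover fewer than $5k/3$ positions, then there are more than $4k/3$ repetitions. So the probability that some set of $k\le4n$ edges covers fewer than $5k/3$ positions is at most
\[
\sum_{k=1}^{4n}\binom mk2^{3k}\Bigl(\frac ks\Bigr)^{4k/3}
\le\sum_{k\ge1}\Bigl(\frac{8e\,m(4n)^{1/3}}{s^{4/3}}\Bigr)^k
\le\sum_{k\ge1}7^{-k}<1.
\]
Fix an outcome in which $\rho(F):=3|V(F)|-5|F|\ge0$ for every set $F$ of at most $4n$ edges. In particular, no edge is repeated. Every query uses the function $\psi_1$.

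Let $|S|\le n$. Start with $F=S$, so that $\rho(F)\le4n$. As long as some edge outside $F$ has at least two positions in $V(F)$, add it to $F$. Each addition lowers $\rho(F)$ by at least $2$. After $2n+1$ additions we would have $\rho(F)<0$ and $|F|\le4n$, so the process stops with $|F|\le3n$.

By Lemma~\ref{lem:sat}, we can set the bits in $V(F)$ so that the edges of $S$ return $1$ and those of $F\setminus S$ return $0$. Set all other bits to $1$. Every edge outside $F$ then reads at least two ones and returns $0$. The space used is $3s\le195\,m^{3/4}n^{1/4}$.
\end{proof}

\section{Lower bound via uniformity reduction}
In Sections~\ref{sec:two}--\ref{sec:grow}, $(H,f)$ is $n$-universal and $H$ initially has at most $s$ vertices, where $s\ge n$. We take $n$ large enough that $2g^2+g\le n$.

\subsection{Reduction to two query functions}\label{sec:two}
View $f$ as a multilinear polynomial over $\mathbb F_2$. Each of its three partial derivatives is a function on $\{0,1\}^2$. Call $f$ \emph{degenerate} if one of them vanishes at two antipodal points.

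\begin{lemma}\label{lem:classify}
A non-degenerate function is equivalent to $x\oplus y\oplus z$, to $\psi_1$, or to $\psi_2$.
\end{lemma}
\begin{proof}
Suppose that $f$ has degree three. Each derivative has degree two, so it has one or three zeros. Three zeros would include an antipodal pair, so it has exactly one. Thus $f+x+y+z$ changes value across exactly three edges of the cube. A set of two, three or four vertices of the cube has at least four boundary edges. So $f+x+y+z$ is the indicator of a point or of its complement, and $f$ is equivalent to $x+y+z+xyz=\psi_1$.

Now suppose that $f$ has degree at most two. Two quadratic monomials would share a variable, say $x$, and then $\partial_xf=y+z+\text{const}$ would vanish on an antipodal pair. So there is at most one quadratic monomial. A constant derivative must equal $1$. Hence, up to permuting the variables, $f=x+y+z+c$ or $f=(x+a)(y+b)+z+c$. The latter is equivalent to $\psi_2$.
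\end{proof}

\begin{lemma}\label{lem:degenerate}
If $f$ is degenerate, then $e(H)<3\mu$.
\end{lemma}
\begin{proof}
Passing to an equivalent function, assume that $f(0,1,z)$ and $f(1,0,z)$ do not depend on $z$. Suppose that $e(H)\ge3\mu$, and project the edges of $H$ to $V_1\cup V_2$. In this multigraph, let $T_1$ be a maximal edge set with no cycle of length at most $g$. Let $T_2$ be a maximal such set among the remaining edges.

By Lemma~\ref{lem:cycle}, $|T_1|,|T_2|<\mu$. So the edges outside $T_1\cup T_2$, projected to $V_1\cup V_3$, contain a cycle $K$ of length at most $g$.

For each $e\in K$, the vertices of $e$ in $V_1$ and $V_2$ are joined by a path of length less than $g$ in $T_1$, and by another in $T_2$. Let $P$ be the union of all these paths. Every edge of $P$ lies on a cycle of $P$, so we may orient each component strongly. Label an edge of $P$ with $1-f(1,0,0)$ if it is directed from $V_1$ to $V_2$, and with $1-f(0,1,0)$ otherwise.

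An assignment $\phi$ satisfying $P$ never has value $1$ at the tail and $0$ at the head of an edge. It is therefore constant on each component. So for $e=(x,y,z)\in K$ we have $\val_\phi(e)=f'(\phi(x),\phi(z))$, where $f'(a,b)=f(a,a,b)$.

If $f'$ is affine, then its values around the even cycle $K$ sum to zero. In this case, label exactly one edge of $K$ with $1$ and the others with $0$. Otherwise $f'$ takes some value $\beta$ at exactly one point. Label one edge of $K$ with $1-\beta$ and the others with $\beta$. The latter edges cover all vertices of the cycle, so they force the first edge to have value $\beta$ too. In both cases $P\cup K$ is an unsatisfiable set of at most $2g^2+g\le n$ edges, a contradiction.
\end{proof}

\begin{lemma}\label{lem:linear}
For any $f$, the system $H$ has a linear subsystem with at least $(e(H)-3\mu)/4$ edges.
\end{lemma}
\begin{proof}
Take a maximal family of disjoint groups $(e_1,e_2,e_3)$ of three edges with two common vertices. In each group, let $u_i$ be the remaining vertex of $e_i$, and draw an auxiliary edge $u_1u_2$.

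Label $e_1$ with $0$ and $e_3$ with $1$. In a satisfying assignment, $f$ is then non-constant in the remaining coordinate once the two common values are fixed. So labelling $e_2$ with $0$ forces $\phi(u_1)=\phi(u_2)$, and labelling it with $1$ forces $\phi(u_1)\ne\phi(u_2)$. A cycle with exactly one inequality is unsatisfiable, and $3g\le n$. By Lemma~\ref{lem:cycle}, there are fewer than $\mu$ groups.

After their removal, each edge shares two vertices with at most three other edges. A greedy choice finishes the proof.
\end{proof}

\subsection{Layers, states and lists}\label{sec:setup}
To prove Theorem~\ref{thm:universal}, it remains to treat $f\in\{\psi_1,\psi_2\}$. We may assume that $\eps\le1/3$. For a small $\delta=\delta(\eps)>0$ and $n\ge1/\delta$, put
\[
L=\lceil1/\eps\rceil,\quad J=4L+1,\quad N=\lfloor\delta n\rfloor,\quad Q=s/N\ge1/\delta,\quad d=\lceil Q^{1/3+\eps}\rceil.
\]
Then
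\begin{equation}\label{eq:parameters}
Nd^3/s\ge Q^{3\eps}\qquad\text{and}\qquad Nd/s\le2Q^{-1/3}.
\end{equation}

From now on, implied constants depend on $\eps$ but not on $\delta$, and $o(1)$ refers to $Q\to\infty$. We write $h\gg N$ for $h=\Omega(NQ^\eps)$. In the lemmas below, the constants in the conclusion depend only on those in the hypothesis, and each lemma is applied $O(L)$ times. We choose $\delta$ last. Thus $Q$ is as large as we need, and each set of $O(N)$ edges that we construct has at most $n$ edges.

Suppose that $e(H)>Cs(s/n)^{1/3+\eps}$, with $C$ large in terms of $\eps$ and $\delta$. By Lemma~\ref{lem:linear}, we may pass to a linear subsystem with exactly $24Jds$ edges. Split vertices so that all degrees are at most $72Jd$; this needs at most $2s$ vertices in total. Then repeatedly delete vertices of degree less than $6Jd$. At least $12Jds$ edges remain, so each part has at least $s/6$ vertices. Call the result $H$ again.

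Every vertex set $A$ meets at least $2Jd|A|$ edges. By Hall's theorem, there are pairwise disjoint sets $E_j(v)$, for $v\in V$ and $j\in[J]$, each consisting of $2d$ edges through $v$. The union $\bigcup_vE_j(v)$ is the $j$th \emph{layer}.

An edge of $E_j(v)$ has \emph{owner} $v$, and its other two vertices are its \emph{tips}. By linearity, the $4d$ tips of the edges in $E_j(v)$ are distinct. Divide each $E_j(v)$ into $d$ pairs, called \emph{forks}. A fork has four tips.

Put $T=W=V$ if $f=\psi_1$. Put $T=V_3$ and $W=V_1\cup V_2$ if $f=\psi_2$. The following facts are immediate for both functions. In the first three, $e$ is an edge whose vertices are $a,b,c$ in any order.
\begin{enumerate}[label=(F\arabic*)]
\item If $c\in T$ and $\phi(c)=1$, then $\val_\phi(e)=1$ if and only if $\phi(a)=\phi(b)=0$.
\item If $a\in W$ and $\phi(a)=0$, then $\val_\phi(e)=\phi(b)\oplus\phi(c)$.
\item If $b\in T$, $\phi(a)=1$ and $\val_\phi(e)=1$, then $\phi(b)=0$.
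\item If the two edges of a fork have different values, then some tip of the fork has value $1$.
\end{enumerate}

We will label edges gradually, and a label is never changed. We maintain a \emph{base} $B$ of $O(N)$ labelled edges and write $X=V(B)$. A \emph{state} is a map $\sigma:X\to\{0,1\}$ satisfying $B$. There are at most $2^{O(N)}$ states, and by universality there is at least one.

We also maintain a \emph{list}, which is a set of vertices or a set of edges. Each item $i$ of the list has a \emph{certificate} $D_i$, consisting of $O(1)$ labelled edges. Given a state $\sigma$, consider all assignments $\phi$ that extend $\sigma$ and satisfy $D_i$. There are three kinds of list.
\begin{itemize}
\item In a list of \emph{ones}, the items are vertices. An item $c$ is \emph{valid} for $\sigma$ if $\phi(c)=1$ for all these $\phi$.
\item In a list of \emph{zeros}, the items are vertices. An item $a$ is valid for $\sigma$ if $\phi(a)=0$ for all these $\phi$.
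\item In a list of \emph{switches}, the items are unlabelled edges $e$, each with a \emph{target} $c_e\in e$. An item $e$ is valid for $\sigma$ if there is $\tau\in\{0,1\}$ with $\val_\phi(e)=\phi(c_e)\oplus\tau$ for all these $\phi$.
\end{itemize}
So the label given to a valid switch decides the value of its target. A list is \emph{reliable} if there is $\gamma=\Omega(1)$ such that, for every state, at least a $\gamma$-fraction of its items are valid. When the base grows, each new state restricts to an old one and inherits its valid items.

A \emph{test} is a set of $O(1)$ edges, some of which may already be labelled. It \emph{threatens} a state $\sigma$ if its unlabelled edges can be labelled so that no extension of $\sigma$ satisfies the test. Such a labelling \emph{rules out} $\sigma$.

\begin{lemma}\label{lem:exclude}
Let $h\gg N$. Consider a family of $O(h)$ tests in which each unlabelled edge occurs $O(1)$ times. Let $\Sigma$ be a set of states, each threatened by $\Omega(h)$ of the tests. Then we can label $O(N)$ of the tests and add them to the base so that no new state extends a member of $\Sigma$.
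\end{lemma}
\begin{proof}
We add tests one at a time. Call a test \emph{intact} if none of its edges has received a label during this process. During the first $O(N)$ steps, only $O(N)=o(h)$ tests cease to be intact. So each member of $\Sigma$ keeps at least half of its threatening tests intact.

There are $O(h)$ ways to choose a test and label it. By averaging, some labelled intact test rules out an $\eta$-fraction of the members of $\Sigma$ that remain, where $\eta=\Omega(1)$ does not depend on the step. Add this test to the base. Since $|\Sigma|\le2^{O(N)}$, nothing remains after $O(N/\eta)$ steps.
\end{proof}

\subsection{Growing the lists}\label{sec:grow}
In each of the next three lemmas we may label edges and add $O(N)$ edges to the base. In the proofs, $\gamma$ is the reliability constant of the given list.

\begin{lemma}\label{lem:zeros}
From a reliable list of $M=\Omega(N)$ ones in $T$, using one new layer, we can obtain a reliable list of $\Omega(Md)$ zeros in $W$.
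\end{lemma}
\begin{proof}
Let $\cE$ be the set of edges in the new layer whose owners are listed, and put $h=|\cE|=2dM\gg N$. All their tips lie in $W$. Call an edge of $\cE$ valid if its owner is valid.

Put $q=\lceil8/\gamma\rceil$. For each vertex $a$, divide the edges of $\cE$ having $a$ as a tip into blocks of size $q$ and a remainder $R_a$ of size less than $q$. There are at most $2h/q\le\gamma h/4$ blocks. Let $R=\bigcup_aR_a$.

Each $e\in\cE\setminus R$ lies in two blocks, one at each tip. The test of $e$ consists of these two blocks and the certificates of the owners of their edges. Each unlabelled edge occurs in at most $2q$ tests.

Suppose that $e$ is valid for $\sigma$, and that both its blocks contain another valid edge. Label $e$ with $0$ and the other edges of the two blocks with $1$. By (F1), the other valid edges force both tips of $e$ to be $0$. By (F1) again, $e$ then has value $1$. So the test of $e$ threatens $\sigma$.

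At most $\gamma h/4$ edges are the only valid edge of some block. Hence every state for which $R$ has fewer than $\gamma h/2$ valid edges is threatened by at least $\gamma h/4$ tests. Remove these states by Lemma~\ref{lem:exclude}, and then give label $1$ to all edges of $\cE$ that are still unlabelled.

The new list consists of the vertices $a$ with $R_a\ne\varnothing$, so it has at most $2h$ items. The certificate of $a$ consists of $R_a$ and the certificates of the owners of its edges. For every new state, at least $\gamma h/2-O(N)$ edges of $R$ are valid and have label $1$. By (F1), if $R_a$ contains such an edge, then $a$ is a valid zero. Since $|R_a|<q$, there are $\Omega(h)$ valid zeros.
\end{proof}

The next lemma is the sampling step. We sample forks rather than vertices, because we need the sampled set to contain many ones in every state.

\begin{lemma}\label{lem:sample}
From a reliable list of $M=\Omega(Nd)$ zeros in $W$, using two new layers, we can obtain a reliable list of $\Omega(Md^2N/s)$ switches with targets in $W$.
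\end{lemma}
\begin{proof}
Let the new layers be $j$ and $j+1$. Let $\cE$ be the set of edges in layer $j$ whose owners are listed, and put $h=|\cE|=2dM$. Write each $e\in\cE$ as $\{a_e,b_e,c_e\}$, where $a_e$ is the owner, $b_e\in T$ and $c_e\in W$. We take $c_e$ as its target.

An \emph{incidence} is a pair $(e,v)$, where $e\in\cE$ and $v$ is a tip of an edge in $E_{j+1}(b_e)$. A \emph{seed} is a pair consisting of an edge $e\in\cE$ and a fork in $E_{j+1}(b_e)$. The $dh$ seeds divide the $4dh$ incidences into groups of four. Call an incidence or a seed valid if $a_e$ is valid.

Put $w=\lfloor\gamma dh/(8s)\rfloor$. By \eqref{eq:parameters}, $w\ge1$ and $w=\Theta(dh/s)$. For each vertex $v$, divide the incidences with second coordinate $v$ into blocks of size $w$ and a remainder of size less than $w$. The remainders contain at most $2sw\le\gamma dh/4$ incidences in total.

Given a state, call a block \emph{rich} if it has at least $\gamma w/16$ valid incidences. The other blocks contain at most $\gamma dh/4$ valid incidences in total. Call a seed \emph{good} if all four of its incidences lie in rich blocks. At least $\gamma dh$ seeds are valid, so for every state at least $\gamma dh/2$ seeds are good.

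Sample $k=AN$ seeds independently and uniformly. For a fixed state, the probability that fewer than $\gamma k/4$ of them are good is at most $e^{-\gamma k/16}$. Choose the integer $A=O(1)$ so that the sum of these probabilities over all states is less than $1/2$.

Let $\cE_l$ be the set of edges of $\cE$ that occur in the blocks meeting the $l$th seed. Then $|\cE_l|\le4w$. A fixed edge occurs in at most $4d$ blocks, and each block meets at most $w$ seeds. Therefore $\Pr(e\in\cE_l)\le4w/h$. For $Y=\sum_{l<l'}|\cE_l\cap\cE_{l'}|$, this and \eqref{eq:parameters} give
\[
\mathbb EY\le\frac{8k^2w^2}{h}=kw\cdot O(Nd/s)=o(kw).
\]
By Markov's inequality, we can fix a sample with $Y=o(kw)$ in which every state has at least $\gamma k/4$ good seeds.

Label the two edges of each sampled fork with $0$ and $1$, and add them to the base. Label all other edges of layer $j+1$ with $1$. The new list is $\bigcup_l\cE_l$, which has at most $4kw$ items.

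For a listed edge $e$, let $l(e)$ be the least $l$ with $e\in\cE_l$. The certificate of $e$ consists of $D_{a_e}$ and those edges of $E_{j+1}(b_e)$ that have a tip in common with the fork of seed $l(e)$. There are at most four such edges.

Let $\sigma'$ be a new state, with restriction $\sigma$ to the old base. Suppose that seed $l$ is good for $\sigma$. By (F4), its fork has a tip $v$ with $\sigma'(v)=1$. The block of the corresponding incidence contains at least $\gamma w/16$ valid incidences $(e,v)$, and their edges $e$ are distinct.

Consider one of these edges with $l(e)=l$. Its certificate contains an edge with owner $b_e$ and tip $v$. If that edge has label $1$, then it forces $\phi(b_e)=0$ by (F3). If it has label $0$, then it belongs to the base, so $\phi(b_e)=\sigma'(b_e)$. In both cases $\phi(b_e)$ is determined. Also $\phi(a_e)=0$, so (F2) shows that $e$ is a valid switch for $\sigma'$.

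There are at most $Y$ pairs $(l,e)$ with $e\in\cE_l$ and $l(e)<l$. Hence $\sigma'$ has at least $\gamma^2kw/64-Y=\Omega(kw)$ valid switches. Finally, $kw=\Omega(Md^2N/s)$.
\end{proof}

\begin{lemma}\label{lem:ones}
From a reliable list of $M\gg N$ switches, we can obtain a reliable list of $\Omega(M)$ ones among their targets.
\end{lemma}
\begin{proof}
Put $q=\lceil4/\gamma\rceil$. For each vertex $c$, divide the switches with target $c$ into blocks of size $q$ and a remainder $R_c$ of size less than $q$. Let $R=\bigcup_cR_c$. Each block, together with the certificates of its members, is a test. No unlabelled edge occurs in two tests.

A block with two valid switches threatens the state, since we can label them so as to force opposite values on their common target. At most $M/q\le\gamma M/4$ switches are the only valid member of their block. So every state for which $R$ has fewer than $\gamma M/2$ valid switches is threatened by at least $\gamma M/(4q)$ tests. Remove these states by Lemma~\ref{lem:exclude}. This labels no edge of $R$.

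Now label the edges of $R$ independently and uniformly. Fix an old state that was not removed. Each valid switch in $R$ forces its target to be $1$ with probability at least $1/2$, independently of the others. So at least $\gamma M/8$ of them do so, except with probability at most $e^{-\gamma M/32}$. There are $2^{O(N)}$ old states and $M\gg N$, so one labelling works for all those that were not removed.

List the vertices $c$ with $R_c\ne\varnothing$. The certificate of $c$ consists of $R_c$ and the certificates of its members. There are at most $M$ items, and at least $\gamma M/(8q)$ of them are valid for each new state.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
By Lemmas~\ref{lem:classify} and~\ref{lem:degenerate}, we may assume that $f\in\{\psi_1,\psi_2\}$. Suppose that the bound fails, and use the setting of Section~\ref{sec:setup}.

The first layer has at least $sd/6$ forks owned by vertices of $T$, and each vertex is a tip of $O(d)$ of them. So we can greedily choose $\Omega(s)$ such forks with pairwise disjoint sets of tips. Since $Q$ is large, we can take $N$ of them. Label the two edges of each with $0$ and $1$, and let these edges form the base. By (F4), the $4N$ tips, with empty certificates, form a reliable list of ones in $W$.

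We now describe one round, which starts from a reliable list of $M=\Omega(N)$ ones in $W$. If $f=\psi_1$, these already lie in $T$. If $f=\psi_2$, take a new layer $j$. For each listed $c$, regard the edges of $E_j(c)$ as switches with targets in $V_3$ and certificate $D_c$. They are valid whenever $c$ is, because $\psi_2(x,y,z)=z\oplus1$ when $x=1$ or $y=1$. There are $2dM\gg N$ of them, so Lemma~\ref{lem:ones} gives a reliable list of $\Omega(M)$ ones in $T$.

In either case, Lemma~\ref{lem:zeros} now gives $\Omega(Md)$ zeros in $W$. By \eqref{eq:parameters}, Lemma~\ref{lem:sample} then gives $\Omega(Md^3N/s)=\Omega(MQ^{3\eps})\gg N$ switches. Finally, Lemma~\ref{lem:ones} gives a reliable list of $\Omega(MQ^{3\eps})$ ones in $W$.

A round uses at most four layers, so we can perform $L$ rounds. The final list consists of $\Omega(NQ^{3\eps L})=\Omega(sQ^2)$ distinct vertices. For large $Q$ this exceeds $2s\ge|V|$, a contradiction.
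\end{proof}

\subsection{From universality to membership}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider a non-adaptive $(m,n,s,3)$-scheme. The $2^n$ subsets of $[n]$ have distinct encodings, so $s\ge n$. Some function $f$ is the query function of $m'\ge m/256$ elements. Make three copies of the memory, and direct the $i$th probe of each of these elements to the $i$th copy. This gives a triple system $H$ with $3s$ vertices and $m'$ edges. Any labelling of at most $n$ edges is satisfied by storing the set of elements labelled $1$. So $(H,f)$ is $n$-universal.

Suppose that $f$ is $x\oplus y\oplus z$ or its negation. Then the map sending an assignment to the vector of $m'$ answers is affine over $\mathbb F_2$. Its image contains the zero vector and every unit vector, so it is surjective. Thus $3s\ge m'$, which is stronger than required.

Otherwise Theorem~\ref{thm:universal} gives
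\[
\frac{m}{256n}\le C\Bigl(\frac{3s}{n}\Bigr)^{4/3+\eps}.
\]
Since $1/(4/3+\eps)\ge3/4-\eps$, the theorem follows.
\end{proof}

\section*{AI declaration}
This paper, including its proofs, was produced by an AI system. It has not been independently refereed.

\end{document}
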